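\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dS}{\operatorname{dS}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
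\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nin}{\noindent}

\begin{document}

\title{Irreversibility on light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove the entropic $F$- and $a$-theorems of quantum field theory by operator algebraic methods, and we show that their analogs in dimensions five and six are false. We use the setting of Casini, Test\'e and Torroba, where the vacuum of a theory on Minkowski, de Sitter or anti-de Sitter space is a Lorentz invariant state of finite relative entropy on the light cone algebras of its ultraviolet fixed point. The central result is that the relative entropy is a subsolution of the wave equation whenever a positive energy representation of the translation group compresses a von Neumann algebra in all causal directions. No stress tensor, split property or Markov property is assumed. The $F$-theorem is strict if the fixed point has no massless particles and the second R\'enyi divergence is finite on some double cone. The massive fields obtained from reflection positivity on $\bS^3$, $\bS^4$ and $\bS^5$ provide examples.
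\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\nin
In this article we study how a quantum field theory is related to the conformal theory that it approaches at short distances. The simplest instance is the family of kernels $\Psi_m$ which Neeb and \'Olafsson obtain from reflection positivity on the sphere $\bS^n$ \cite{NO20}. Their boundary values describe the free fields of mass $m$ on de Sitter space $\dS^n$, and for $m^2=n(n-2)/4$ the field is conformal. For general theories, Cardy's conjecture \cite{Ca88} and its counterparts in odd dimensions \cite{MS11,KPS11} predict that the passage from short to long distances is irreversible. A certain number, read off from the partition function on $\bS^n$ or from the entanglement entropy of a ball, should only decrease. For $n=3$ and $n=4$ this is called the \emph{$F$-theorem} and the \emph{$a$-theorem}. Our subject is the entropic form of these statements.

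Let $V$ be $n$-dimensional Minkowski space and $V_+$ its open future cone. A \emph{light cone triple} $(M,U,\Omega)$ consists of a von Neumann algebra $M$, a cyclic and separating unit vector $\Omega$, and a positive energy representation $U$ of $V$ which fixes $\Omega$ and satisfies
\[ M(x):=U(x)MU(-x)\subseteq M\quad\text{for}\quad x\in\overline{V_+}.\]
Every conformal net defines such a triple. Here $U$ consists of the special conformal transformations, and $M(x)$ is the algebra of a double cone of radius $r=1/|x|$ with upper tip $0$. The edges of all these double cones lie on one light cone.

A \emph{flow} is a Lorentz invariant family of normal states $\psi$ on the algebras $M(x)$ whose relative entropy $S(r)$ with respect to the vacuum is finite and tends to $0$ for $r\to0$ (Definition~\ref{def:flow}). The situations to keep in mind are:
\begin{itemize}
\item[(a)] The vacuum of a relevant perturbation of the conformal theory, restricted to a light cone in Minkowski, de Sitter or anti-de Sitter space. Casini, Test\'e and Torroba predict that $S(r)$ is finite if the perturbing field has dimension less than $(n+2)/2$ \cite{CTT17a}.
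\item[(b)] As a special case of (a), the free fields defined by the kernels $\Psi_m$.
\item[(c)] Poincar\'e invariant vacua of the conformal theory which break the dilation symmetry.
\end{itemize}
If the theory also approaches a fixed point at long distances, one expects for $r\to\infty$ an expansion
\begin{equation}\label{eq:exp}
S(r)=\sum_{0<j<n/2}\mu_j\,r^{n-2j}+
\begin{cases}
(-1)^{(n-1)/2}\,\delta F+o(1)& n\text{ odd},\\
(-1)^{n/2-1}\,4\,\delta a\,\log r+O(1)& n\text{ even}.
\end{cases}
\end{equation}
Formally, $S(r)$ is a difference of two entanglement entropies, and $\delta F=F_{\rm UV}-F_{\rm IR}$ and $\delta a=a_{\rm UV}-a_{\rm IR}$ are the differences of their universal terms. For us, \eqref{eq:exp} is the definition of $\delta F$ and $\delta a$. The irreversibility conjecture asserts that these numbers are non-negative. We prove it for $n\le4$ and disprove it for $n=5,6$.

The argument starts in Section~\ref{sec:2} with the structure of light cone triples. We show that every finite intersection of the algebras $M(x)$ has the form $e^{iA}Me^{-iA}$, and that the operators $A$ lie in a commutative vector lattice (Theorem~\ref{thm:lattice}). It follows that the energy-momentum operator splits into commuting positive pieces, each of which compresses $M$ (Corollary~\ref{cor:split}). These pieces take the place of the averaged null energy operators in theories without a stress tensor.

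In Section~\ref{sec:3} we combine this decomposition with a formula of Ceyhan and Faulkner for the derivative of the relative entropy. The outcome is our main result, Theorem~\ref{thm:wave}. For every light cone triple and every normal state $\psi$ on $M$ with finite relative entropy,
\begin{equation}\label{eq:wave}
\square_x\,S_{M(x)}(\psi\|\omega)\ge0\quad\text{on}\quad V_+ ,
\end{equation}
where $\omega$ is the vacuum state and $\square$ is the wave operator.

Section~\ref{sec:4} is devoted to flows. For $n\ge3$, \eqref{eq:wave} means that $S(r)$ is a convex function of the area $r^{n-2}$ (Theorem~\ref{thm:convex}). Hence
\begin{equation}\label{eq:F}
F(r):=\frac{r\,S'(r)}{n-2}-S(r)
\end{equation}
is non-negative and non-decreasing, whether or not \eqref{eq:exp} holds. If it does hold, then $\delta F\ge0$ for $n=3$ and $\delta a\ge0$ for $n=4$ (Corollary~\ref{cor:cFa}). In Subsection~\ref{subsec:strict} we derive a K\"all\'en--Lehmann representation of the second R\'enyi divergence. When this divergence is finite and the fixed point has no massless particles, it shows that $\delta F>0$ for every non-trivial flow in dimension three (Theorem~\ref{thm:strict}).

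In Section~\ref{sec:5} we verify that, for $n=3,4,5$ and $m^2>n(n-2)/4$, the kernel $\Psi_m$ defines a flow with $F(r)>0$ (Theorem~\ref{thm:massive}). We then consider symmetry breaking vacua of orbifolds of the free massless field. They are flows satisfying \eqref{eq:exp} with
\[ \delta F=-\log2\quad\text{for } n=5,\qquad\qquad \delta a=-\tfrac12\quad\text{for } n=6\]
(Theorem~\ref{thm:counter}).

Section~\ref{sec:6} treats other tube domains and lists what remains open. In particular, we do not prove that $\delta F$ is a difference of free energies on the sphere, and our six-dimensional example makes no statement about the trace anomaly.\\

\nin{\bf Background:}
Our tools are the theorems of Borchers \cite{Bo92} and of Wiesbrock and Araki--Zsid\'o \cite{Wi93,AZ05}. The order structure of half-sided modular inclusions was investigated in \cite{Bo97}. The formula for the derivative of the relative entropy was proved by Ceyhan and Faulkner \cite{CF20} for states of finite energy (see also \cite{HL25}), and recently by Faulkner \cite{Fa26} in general. In \cite[\S3.2]{CF20} it is also used to derive strong superadditivity, assuming that commuting translations along the individual null generators exist. Proposition~\ref{prop:ssa} is that argument, and Section~\ref{sec:2} removes the assumption. For the free field on a null plane, such translations are studied in \cite{MTW22}.

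A rigorous entropic $c$-theorem for $n=2$ is due to Kudler-Flam \cite{KF26}. Rashkov \cite{Ra26} extended parts of it to $n\ge3$ and reduced the $F$- and $a$-theorems to two further hypotheses, leaving their proof open. Both authors use the mutual information of the non-conformal theory. We use the relative entropy with respect to the ultraviolet fixed point instead, so that our only hypothesis is contained in the definition of a flow.\\

\nin{\bf Connections with physics:}
The prototype of an irreversibility theorem is Zamolodchikov's $c$-theorem \cite{Za86}. The $a$-theorem was derived from dilaton scattering in \cite{KS11}. Convexity in the area goes back to Casini and Huerta \cite{CH12}, and its formulation with relative entropy to \cite{CTT17a,CTT17b}. It was extended to defects in \cite{CST23} and to de Sitter and anti-de Sitter space in \cite{AT24,AST26}. A wave inequality for the mutual information appears in \cite{CTT21}. These derivations rely on regularized entropies or on a formula for modular Hamiltonians in terms of the stress tensor. For evidence in favor of a five-dimensional $F$-theorem we refer to \cite{FU20}. The entropy deficit behind our counterexamples was found by Casini, Huerta, Mag\'an and Pontello \cite{CHMP20} as an order parameter for symmetry breaking. To our knowledge, its consequence for $n=5,6$ has not been observed before.

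\tableofcontents

\subsection*{Notation}

\nin{\bf Minkowski space:}
We write $V=\R^n$, $n\ge2$, with points $x=(x_0,\bx)$ and the form $[x,y]=x_0y_0-\bx\mathbf y$. For $x\in V_+$ we put $|x|=[x,x]^{1/2}$. Further,
\[\square=\partial_0^2-\partial_1^2-\dots-\partial_{n-1}^2,\qquad L=\SO_{1,n-1}(\R)_0,\qquad h=\frac{n-2}{2}.\]

\nin{\bf Algebras:}
Scalar products are linear in the second argument. We fix a Hilbert space $\cH$ and a unit vector $\Omega$, and put $\omega=\la\Omega,\,\cdot\,\Omega\ra$. For a von Neumann algebra $N$ on $\cH$ and a selfadjoint operator $A$, let $N_A:=e^{iA}Ne^{-iA}$. If $\Omega$ is cyclic and separating for $N$, then $\Delta_N$ and $J_N$ are the modular objects, and
\[\sH(N):=\overline{\{b\Omega: b=b^*\in N\}}=\operatorname{Fix}(J_N\Delta_N^{1/2})\]
is the corresponding standard subspace.\\

\nin{\bf Entropy:}
Araki's relative entropy of two normal states on $N$ is denoted $S_N(\psi\|\varphi)$. It increases with $N$, it is jointly convex, and
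\begin{equation}\label{eq:dom}
S_N(\psi\|\varphi')\le S_N(\psi\|\varphi)-\log t\quad\text{if}\quad \varphi'\ge t\varphi,\ t>0
\end{equation}
(see \cite[Ch.~5]{OP93}).

\section{Light cone triples}\label{sec:2}

\nin
In this section we enlarge the translation group of a light cone triple to a commutative group that also produces the intersections of the algebras $M(x)$.

\subsection{Half-sided modular inclusions}

Let $\Omega$ be cyclic and separating for $N$. We call a selfadjoint operator $A$ \emph{homogeneous} for $N$ if $A\Omega=0$ and
\begin{equation}\label{eq:hom}
\Delta_N^{it}A\Delta_N^{-it}=e^{-2\pi t}A\quad(t\in\R),\qquad J_NAJ_N=A.
\end{equation}
We need the following three known facts.
\begin{itemize}
\item[(B)] If $A\ge0$, $A\Omega=0$ and $N_{sA}\subseteq N$ for all $s\ge0$, then $A$ is homogeneous for $N$ \cite{Bo92}.
\item[(B$'$)] If $A\ge0$ is homogeneous for $N$, then $e^{iA}\sH(N)\subseteq\sH(N)$ \cite[\S2.2]{Lo08}.
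\item[(W)] Let $K\subseteq N$ be a von Neumann subalgebra for which $\Omega$ is cyclic, and suppose that $\Delta_N^{-it}K\Delta_N^{it}\subseteq K$ for $t\ge0$. Then there is a selfadjoint $B\ge0$ with $B\Omega=0$, $K=N_B$, $N_{sB}\subseteq N$ for $s\ge0$, and
\[\Delta_K^{it}\Delta_N^{-it}=\exp\big(i(1-e^{-2\pi t})B\big)\quad\text{for}\quad t\in\R\]
\cite{Wi93,AZ05}.
\end{itemize}

\begin{lem}\label{lem:member}
Let $N\subseteq R$ be von Neumann algebras for which $\Omega$ is cyclic and separating. If $b=b^*\in R$ and $b\Omega\in\sH(N)$, then $b\in N$.
\end{lem}

\begin{proof}
For $y=y^*\in N'$, the number $\la b\Omega,y\Omega\ra$ is real. Hence $\omega(by-yb)=0$, and by linearity this holds for all $y\in N'$. Take $y=u^*zv$ with $z\in N'$ and $u,v\in R'\subseteq N'$. As $b$ commutes with $u^*$ and $v$, we get $\la u\Omega,(bz-zb)v\Omega\ra=0$. Since $R'\Omega$ is dense, $b$ commutes with $N'$.
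\end{proof}

\begin{defn}\label{def:triple}
A \emph{light cone triple} $(M,U,\Omega)$ consists of a von Neumann algebra $M$ for which $\Omega$ is cyclic and separating, and a continuous unitary representation $U(x)=e^{i[x,P]}$ of $V$, such that
\begin{itemize}
\item[(i)] $U(x)\Omega=\Omega$, and the joint spectrum of $P=(P_0,\dots,P_{n-1})$ lies in $\overline{V_+}$;
\item[(ii)] $M(x):=U(x)MU(-x)\subseteq M$ for $x\in\overline{V_+}$.
\end{itemize}
It is \emph{Lorentz covariant} if $U$ extends to a continuous unitary representation of $V\rtimes L$ in which $L$ fixes $\Omega$ and preserves $M$. We abbreviate $\Delta=\Delta_M$, $\Delta_x=\Delta_{M(x)}$ and $\sH=\sH(M)$.
\end{defn}

\begin{ex}\label{ex:conf}
Let $\cA$ be a conformal net on $V$ in its vacuum representation \cite{BGL93}, and put $M=\cA(-V_+)$. The conformal map $z\mapsto-2z/[z,z]$ takes $V_+$ onto $-V_+$ and preserves the time orientation. It conjugates the translations to special conformal transformations, whose representation $U$ also has positive energy. We obtain a Lorentz covariant light cone triple. For $x\in V_+$ we have $M(x)=\cA(D_x)$, where $D_x$ is the double cone with tips $0$ and $-2x/[x,x]$. Its edge
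\[\big\{-r(1,\theta):\ \theta\in\bS^{n-2},\ 1/r=[x,(1,\theta)]\big\}\]
is a sphere of radius $1/|x|$ on the past light cone of $0$. The light cone of a point in de Sitter or anti-de Sitter space has the same description, including the action of the stabilizer $L$.
\end{ex}

\subsection{The lattice of generators}

We now fix a light cone triple. By a \emph{commutative space} we mean a real vector space $\cL$ of strongly commuting selfadjoint operators, where linear combinations are formed by the joint functional calculus. Suppose that all its elements are homogeneous for $M$, and write
\[A\preceq B\quad\text{if}\quad M_B\subseteq M_A .\]
This relation is transitive. It is translation invariant because the operators commute. It is invariant under multiplication by positive numbers because $\Delta^{-it}M_A\Delta^{it}=M_{e^{2\pi t}A}$.

If $0\preceq A$, then (W) applies to $M_A\subseteq M$. By \eqref{eq:hom},
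\[\Delta_{M_A}^{it}\Delta^{-it}=e^{iA}\Delta^{it}e^{-iA}\Delta^{-it}=\exp\big(i(1-e^{-2\pi t})A\big),\]
so that $A$ is the positive operator in (W). Thus $0\preceq A$ implies $A\ge0$, and $(\cL,\preceq)$ is an ordered vector space.

We call $\cL$ \emph{admissible} if, in addition, it contains all operators $[x,P]$, and every $A\in\cL$ satisfies $-cP_0\preceq A\preceq cP_0$ for some $c>0$. By (B), the space $\{[x,P]:x\in V\}$ is admissible.

\begin{thm}\label{thm:lattice}
There exists an admissible space $\cL$ which is a vector lattice and satisfies
\[M_A\cap M_B=M_{A\vee B}\quad\text{for}\quad A,B\in\cL.\]
\end{thm}

\begin{proof}
By Zorn's Lemma there is a maximal admissible space $\cL$. By translation invariance, it suffices to show for $A\in\cL$ that $N:=M\cap M_A$ equals $M_B$ for some $B\in\cL$. Then $B$ is the least upper bound of $0$ and $A$. Choose $c>0$ with $-cP_0\preceq A\preceq cP_0$. Since $M_{cP_0}\subseteq N$, the vector $\Omega$ is cyclic for $N$.

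\nin{\bf Step 1:} We claim that $M\cap M_{\lambda A}\subseteq M_A$ for $\lambda\ge1$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A$ for $[0,\infty)$ and $(-\infty,0)$. By \eqref{eq:hom} they commute with $\Delta^{it}$ and $J_M$, so they preserve $\sH$. The operators $A_\pm:=\pm A\Pi_\pm$ are positive and homogeneous.

Let $b=b^*\in M\cap M_{\lambda A}$. Then $b\Omega\in\sH$, and $b\Omega=e^{i\lambda A}\eta$ for some $\eta\in\sH$. Now (B$'$) gives
\[e^{-iA}b\Omega=e^{i(\lambda-1)A_+}\Pi_+\eta+e^{iA_-}\Pi_-b\Omega\in\sH.\]
This means that $b\Omega\in\sH(M_A)$. Both $b$ and $M_A$ lie in $M_{-cP_0}$, so Lemma~\ref{lem:member} yields $b\in M_A$.

\nin{\bf Step 2:} For $t\ge0$, Step 1 shows that
\[\Delta^{-it}N\Delta^{it}=M\cap M_{e^{2\pi t}A}\subseteq N.\]
By (W) we have $N=M_B$ with $B\ge0$, and by (B) the operator $B$ is homogeneous for $M$.

\nin{\bf Step 3:} Let $C\in\cL$ with $0\preceq C$. Then $C\ge0$ and
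\[N_{sC}=M_{sC}\cap M_{A+sC}\subseteq N\quad\text{for}\quad s\ge0.\]
By (B), $C$ is homogeneous for $N$ as well as for $M$. Therefore it commutes with the unitaries $\Delta_N^{it}\Delta^{-it}=\exp(i(1-e^{-2\pi t})B)$, and hence strongly with $B$. Every element of $\cL$ is a difference of two such $C$, so $\cL+\R B$ is a commutative space of homogeneous operators. It is admissible because $M_{cP_0}\subseteq N\subseteq M$ means that $0\preceq B\preceq cP_0$. By maximality, $B\in\cL$.
\end{proof}

From now on $\cL$ is a space as in Theorem~\ref{thm:lattice}.

\begin{cor}\label{cor:split}
If $v_1,\dots,v_k\in V$ generate a convex cone containing $\overline{V_+}$, then there exist $E_1,\dots,E_k\in\cL$ with $0\preceq E_j$ and
\[[x,P]=\sum_{j=1}^k[x,v_j]\,E_j\quad\text{for}\quad x\in V.\]
\end{cor}

\begin{proof}
Let $\cK$ be any vector lattice and $q\in V\otimes\cK$. We regard the conditions $0\preceq E_j$ and $\sum_jv_j\otimes E_j=q$ as a finite system of linear inequalities for $E_1,\dots,E_k\in\cK$. For each unknown, the system provides finitely many lower and upper bounds. In a lattice, an element between these bounds exists if and only if each lower bound is below each upper bound. So the unknowns can be eliminated one after another, as in the Fourier--Motzkin procedure.

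This produces $x_1,\dots,x_l\in V$, independent of $\cK$ and $q$, such that the system is solvable if and only if $0\preceq[x_i,q]$ for all $i$. For $\cK=\R$ it is solvable for every $q\in\overline{V_+}$. As this cone is self-dual, all $x_i$ lie in $\overline{V_+}$. By Definition~\ref{def:triple}(ii) we then have $0\preceq[x_i,P]$, so that the system is solvable for $\cK=\cL$ and $q=P$.
\end{proof}

\section{Relative entropy and the wave operator}\label{sec:3}

\nin
We now turn to the relative entropy of the algebras $M_A$. The following result is \cite[Thm.~1]{Fa26}. For states of finite energy it is due to \cite{CF20}.

\begin{thm}\label{thm:ant}
Let $\Omega$ be cyclic and separating for $N$, and let $A\ge0$ satisfy $A\Omega=0$ and $N_{sA}\subseteq N$ for $s\ge0$. Let $\psi$ be a normal state on $N$ with $S_N(\psi\|\omega)<\infty$. For a subalgebra $K\subseteq N$, put
\[\Theta_A(K):=\inf\big\{\|A^{1/2}\Phi\|^2:\ \Phi\in\cH,\ \la\Phi,b\Phi\ra=\psi(b)\text{ for all }b\in K\big\}\in[0,\infty].\]
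Then
\[S_N(\psi\|\omega)-S_{N_A}(\psi\|\omega)=2\pi\int_0^1\Theta_A(N_{sA})\,ds.\]
\end{thm}

For the rest of this section, $\psi$ is a normal state on $M$ with $S_M(\psi\|\omega)<\infty$. For $0\preceq X\in\cL$ we write $S[X]:=S_{M_X}(\psi\|\omega)$.

\begin{prop}\label{prop:ssa}
If $X,A,B\in\cL$ are $\succeq0$, then
\[S[X]+S[X+A+B]\ \ge\ S[X+A]+S[X+B].\]
\end{prop}

\begin{proof}
A smaller algebra imposes fewer conditions on $\Phi$, so that $\Theta_A(M_{X+B+sA})\le\Theta_A(M_{X+sA})$. We integrate over $s\in[0,1]$ and apply Theorem~\ref{thm:ant} to $N=M_{X+B}$ and to $N=M_X$. This gives $S[X+B]-S[X+A+B]\le S[X]-S[X+A]$.
\end{proof}

\begin{thm}\label{thm:wave}
The function $\sigma(x):=S_{M(x)}(\psi\|\omega)$ is continuous on $V_+$, and $\square\sigma\ge0$ in the sense of distributions.
\end{thm}

\begin{proof}
Fix $c>1$. Choose $\bv_1,\dots,\bv_k\in\R^{n-1}$ of length at most $c$ whose convex hull contains the closed unit ball. Put $v_j=(1,\bv_j)$, and let $E_j$ be as in Corollary~\ref{cor:split}. We consider
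\[f(s):=S\Big[\sum_js_jE_j\Big]\quad\text{for}\quad s\in(0,\infty)^k.\]
This function is bounded and non-increasing in each variable. By Proposition~\ref{prop:ssa},
\begin{equation}\label{eq:diff}
f(s)+f(s+t+t')\ge f(s+t)+f(s+t')\quad\text{for}\quad t,t'\in[0,\infty)^k.
\end{equation}
In particular, $f$ is midpoint convex and monotone on each line parallel to $\mathbf 1=(1,\dots,1)$, and hence continuous on it. As $f(s+\varepsilon\mathbf 1)\le f(s')\le f(s-\varepsilon\mathbf 1)$ for $\|s'-s\|_\infty\le\varepsilon$, it follows that $f$ is continuous.

Let $f_\varepsilon(s):=\int f(s+t)\phi_\varepsilon(t)\,dt$, where $\phi_\varepsilon$ is a smooth probability density supported in $(0,\varepsilon)^k$. Then $f_\varepsilon\to f$ locally uniformly, and \eqref{eq:diff} implies $\partial_i\partial_jf_\varepsilon\ge0$ for all $i,j$.

The linear map $\ell(x):=([x,v_j])_j$ takes the cone $C_c:=\{x:x_0>c\|\bx\|\}$ into $(0,\infty)^k$, and there $\sigma=f\circ\ell$. By the chain rule,
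\[\Big(\partial_0^2-c^{-2}\sum_{\mu=1}^{n-1}\partial_\mu^2\Big)(f_\varepsilon\circ\ell)
=\sum_{i,j}\big(1-c^{-2}\,\bv_i\bv_j\big)\,(\partial_i\partial_jf_\varepsilon)\circ\ell\ \ge\ 0 .\]
For $\varepsilon\to0$ we obtain the same inequality for $\sigma$, as a distribution on $C_c$. Every compact subset of $V_+$ lies in $C_c$ if $c$ is close to $1$, so the theorem follows for $c\to1$.
\end{proof}

\section{Irreversibility}\label{sec:4}

\nin
In this section the light cone triple is Lorentz covariant. We first apply Theorem~\ref{thm:wave} to invariant states, and then ask when the resulting inequalities are strict.

\subsection{The $c$-, $F$- and $a$-theorems}

\begin{defn}\label{def:flow}
Let $0<R\le\infty$. A \emph{flow of range $R$} is a family $\psi$ of normal states $\psi_x$ on $M(x)$, where $x\in V_+$ and $|x|>1/R$, such that
\begin{itemize}
\item[(i)] $\psi_x$ restricts to $\psi_y$ if $y-x\in\overline{V_+}$;
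\item[(ii)] $\psi_{\Lambda x}(U(\Lambda)bU(\Lambda)^*)=\psi_x(b)$ for $\Lambda\in L$ and $b\in M(x)$;
\item[(iii)] $S(r):=S_{M(x)}(\psi_x\|\omega)$, where $r=1/|x|$, is finite and tends to $0$ for $r\to0$.
\end{itemize}
The flow is \emph{trivial} if $\psi_x=\omega$ for all $x$.
\end{defn}

By (ii), $S$ depends only on $r$, and by (i) it is non-decreasing. We write $S'$ for its right derivative.

\begin{thm}\label{thm:convex}
For every flow, $S(r)$ is a convex function of $r^{n-2}$ if $n\ge3$, and of $\log r$ if $n=2$.
\end{thm}

\begin{proof}
For $y\in V_+$ with $|y|>1/R$, we apply Theorem~\ref{thm:wave} to the triple $(M(y),U,\Omega)$ and the state $\psi_y$. The cones $y+V_+$ cover the set $\{x\in V_+:|x|>1/R\}$. Hence $S(1/|x|)$ is continuous on this set and satisfies $\square S(1/|x|)\ge0$.

On functions of $\tau=|x|$, the wave operator acts by $\tau^{1-n}\partial_\tau\tau^{n-1}\partial_\tau$. For $n\ge3$ and $\alpha=\tau^{2-n}$, this equals $(n-2)^2\tau^{2-2n}\partial_\alpha^2$. For $n=2$ and $\alpha=-\log\tau$, it equals $\tau^{-2}\partial_\alpha^2$.
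\end{proof}

\begin{cor}\label{cor:cFa}
For every flow, the following assertions hold:
\begin{itemize}
\item[\rm(i)] If $n=2$, then $rS'(r)$ is non-negative and non-decreasing.
\item[\rm(ii)] If $n\ge3$, then the function $F$ from \eqref{eq:F} is non-negative and non-decreasing. If $S(r)=o(r^{n-2})$ for $r\to0$, then $F(r)>0$ whenever $S(r)>0$.
\item[\rm(iii)] Suppose that $R=\infty$ and that \eqref{eq:exp} holds. Then $\delta a\ge0$ for $n=2,4$, and $0\le F(r)\le\delta F$ for $n=3$.
\end{itemize}
\end{cor}

\begin{proof}
(i) is immediate. For $n\ge3$ we write $S(r)=g(\alpha)$ with $\alpha=r^{n-2}$. Then $g$ is convex, $g(0):=0$ extends it continuously, and $F=\alpha g'(\alpha)-g(\alpha)$.

(ii) The number $-F$ is the value at $0$ of the tangent to $g$ at $\alpha$. By convexity it is at most $g(0)=0$ and non-increasing in $\alpha$. If it vanishes, then $g$ is linear on $[0,\alpha]$. If also $g'(0)=0$, this forces $g(\alpha)=0$.

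(iii) The case $n=2$ follows from $S\ge0$. For $n=3,4$, the quotient $g(\alpha)/\alpha$ increases to $\mu_1$. Thus $S(r)\le\mu_1r^{n-2}$, which for $n=4$ gives $\delta a\ge0$. For $n=3$ we have $g'\le\mu_1$, so that $\mu_1\alpha-g(\alpha)$ increases to $\delta F$. Therefore $F\le\mu_1\alpha-g(\alpha)\le\delta F$.
\end{proof}

\begin{rem}
Parts (i) and (ii) do not refer to an infrared limit. They apply in particular to the unit de Sitter space, where the spheres of radius $r<1$ on a light cone bound double cones and $r=1$ is the radius of the horizon. Since Definition~\ref{def:triple} does not involve a stress tensor, they also apply to generalized free fields and to conformal defects.
\end{rem}

\subsection{Strictness}\label{subsec:strict}

For a flow $\psi$, we put
\[\chi(x):=\sup_{0\ne b\in M(x)}\frac{|\psi_x(b)-\omega(b)|^2}{\|\Delta_x^{1/4}b\Omega\|^2}\in[0,\infty].\]
This number depends only on $|x|$, and $\log(1+\chi(x))$ is the sandwiched R\'enyi divergence of order $2$. That divergence dominates the relative entropy \cite{Je18}, so that
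\begin{equation}\label{eq:chi}
S(1/|x|)\le\chi(x).
\end{equation}
We call the flow \emph{square integrable} if $\chi(y)<\infty$ for some $y$. We say that the triple has \emph{no massless particles} if the spectral projection of $P$ for the boundary $\partial V_+$ has range $\C\Omega$.

\begin{thm}\label{thm:strict}
Let $n\ge3$, suppose that the triple has no massless particles, and let $\psi$ be a flow with $\chi(y)<\infty$. Then there is a positive measure $\rho$ on $(0,\infty)$ such that, for $x\in y+V_+$,
\begin{equation}\label{eq:KL}
\chi(x)=\int_0^\infty\!\int_{\R^{n-1}}e^{-2[x,p]}\,\frac{d\bp}{p_0}\,d\rho(m),\qquad p_0=\sqrt{\bp^2+m^2}.
\end{equation}
Moreover, $F(r)>0$ whenever $S(r)>0$. In particular, if $n=3$, $R=\infty$ and \eqref{eq:exp} holds, then $\delta F>0$ unless the flow is trivial.
\end{thm}

\begin{proof}
There is a vector $\eta$ with $\psi_y(b)-\omega(b)=\la\eta,\Delta_y^{1/4}b\Omega\ra$ for $b\in M(y)$. Taking $b=1$ shows that $\eta\perp\Omega$.

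Let $x\in y+V_+$ and $b=U(x)b_0U(-x)$ with $b_0\in M$. By \eqref{eq:hom},
\[\Delta_y^{it}b\Omega=U(y)\,U\big(e^{-2\pi t}(x-y)\big)\,\Delta^{it}b_0\Omega .\]
Both sides extend continuously to the strip $-\frac12\le\Im t\le0$ and are holomorphic in its interior. At $t=-i/4$ we find
\[\Delta_y^{1/4}b\Omega=U(y-x)\,e^{-[x-y,P]}\,\Delta_x^{1/4}b\Omega .\]
The vectors $\Delta_x^{1/4}b\Omega$ are dense in $\cH$, so that
\[\chi(x)=\|e^{-[x-y,P]}\eta\|^2=\int e^{-2[x,p]}\,d\nu(p),\]
where $\nu$ is $e^{2[y,p]}$ times the spectral measure of $\eta$. By assumption, $\nu$ is concentrated on $V_+$.

For $\Lambda\in L$, the Laplace transforms of $\nu$ and $\Lambda_*\nu$ are finite and agree on the non-empty open set $(y+V_+)\cap\Lambda(y+V_+)$. Hence $\nu$ is $L$-invariant. Decomposing $V_+$ into mass hyperboloids now gives \eqref{eq:KL}.

For $x=(\tau,0)$ with $\tau$ large, \eqref{eq:KL} reads
\[(2\tau)^{n-2}\chi(x)=\int_0^\infty\gamma(2\tau m)\,d\rho(m),\qquad
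\gamma(u):=\int_{\R^{n-1}}\frac{e^{-\sqrt{\bp^2+u^2}}}{\sqrt{\bp^2+u^2}}\,d\bp .\]
Since $\gamma(u)$ decreases to $0$ for $u\to\infty$, the integral tends to $0$ for $\tau\to\infty$ by dominated convergence. With \eqref{eq:chi} we get $S(r)=o(r^{n-2})$, and the remaining assertions follow from Corollary~\ref{cor:cFa}(ii),(iii).
\end{proof}

Massless particles cannot be ignored here. For the free field in a constant background, $S(r)$ is a non-zero multiple of $r^{n-2}$, so that $F=0$ (see \eqref{eq:coh} below).

\section{Examples and counterexamples}\label{sec:5}

\nin
In this section $n\ge3$, and all light cone triples are derived from the free massless field.

\subsection{The flows defined by the kernels $\Psi_m$}

We first recall the description of the conformal free field $\phi$ on a light cone. We use the coordinates $u=1/r$ and $\theta\in\bS^{n-2}$, with the surface measure $d\theta$. The test functions are the $g\in C_c^\infty((0,\infty)\times\bS^{n-2})$ with $\int g(u,\theta)\,du=0$ for all $\theta$, and $\phi(g)$ stands for $\int g\,r^h\phi\,du\,d\theta$. We put
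\[\hat g(k,\theta):=\int e^{iku}g(u,\theta)\,du,\qquad \check g(k,\theta):=\int e^{-ku}g(u,\theta)\,du,\]
and consider these functions as elements of $\mathfrak h:=L^2\big((0,\infty)\times\bS^{n-2},\frac{dk}{k}\,d\theta\big)$.

The field acts on the Fock space of $\mathfrak h$, with
\[\omega(\phi(g)^*\phi(g'))=\tfrac1{4\pi}\la\hat g,\hat g'\ra .\]
The algebra $M(x)$ is generated by the Weyl operators $W(g)=e^{i\phi(g)}$, where $g$ is real and supported in $\{u>[x,(1,\theta)]\}$. On $\mathfrak h$, the operator $P$ is multiplication by $p=k(1,\theta)$, the modular group of $M$ rescales $k$ by $e^{-2\pi t}$, and $\Delta^{1/4}\hat g=\check g$. This is the ${\rm U}(1)$-current with multiplicity space $L^2(\bS^{n-2})$ (cf.\ \cite{Lo08,MTW22}).

Let $m^2>n(n-2)/4$ and $\lambda^2=(\frac{n-1}2)^2-m^2$, so that $|\Re\lambda|<\frac12$. We divide the kernel $\Psi_m$ of \cite[\S\S4,\,6.2]{NO20} by the volume of $\bS^n$. Its boundary value at two points of a light cone in $\dS^n$ is then
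\[G_m(t)=\frac{\Gamma(\frac{n-1}2+\lambda)\Gamma(\frac{n-1}2-\lambda)}{(4\pi)^{n/2}\,\Gamma(\frac n2)}\;{}_2F_1\Big(\frac{n-1}2+\lambda,\frac{n-1}2-\lambda;\frac n2;1-t\Big),\]
where $t=s/(uu')$ and $s=\frac12(1-\theta\theta')>0$.

We use the Mellin--Barnes formula \cite[15.6.7]{DLMF} and move the contour across the first pole on its right. For $0<\beta<\min(1,h)$, this gives $G_m(t)=(4\pi)^{-n/2}\Gamma(h)t^{-h}+D_m(t)$ with
\begin{align*}
D_m(t)&=\frac{(4\pi)^{-n/2}}{2\pi i}\int_{\Re z=\beta}c(z)\,\Gamma(-z)\Gamma(h-z)\,t^{z-h}\,dz,\\
c(z)&=\frac{\cos\pi\lambda}{\pi}\,\Gamma(\tfrac12+\lambda+z)\Gamma(\tfrac12-\lambda+z).
\end{align*}
The first summand of $G_m$ is the kernel of the conformal field, which corresponds to $\omega$. The second one is locally integrable on the light cone, so it defines a real symmetric Lorentz invariant form
\[q(g,g'):=\int g(u,\theta)\,g'(u',\theta')\,(uu')^{-h}D_m\Big(\frac{s}{uu'}\Big)\,du\,d\theta\,du'\,d\theta'.\]
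Accordingly, we define the restriction of the massive vacuum to the light cone by
\[\psi^m(W(g)):=\omega(W(g))\,e^{-q(g,g)/2}.\]

\begin{thm}\label{thm:massive}
For $n=3,4,5$ and $m^2>n(n-2)/4$, the functional $\psi^m$ extends to a square integrable flow of infinite range, and $F(r)>0$ for all $r>0$.
\end{thm}

\begin{proof}
{\bf Step 1:} For $\Re z>0$ we have $u^{-z}=\Gamma(z)^{-1}\int_0^\infty k^ze^{-ku}\frac{dk}k$. It follows that $q(\overline g,g')=\frac1{4\pi}\la\check g,Q\check g'\ra$, where $Q$ has the real symmetric kernel
\[Q(k,\theta;k',\theta')=\frac{(4\pi)^{-h}}{2\pi i}\int_{\Re z=\beta}c(z)\,\frac{\Gamma(-z)\Gamma(h-z)}{\Gamma(z)^2}\,s^{z-h}(kk')^z\,dz .\]
By Stirling's formula the integrand decays exponentially. Hence
\begin{equation}\label{eq:Qbound}
|Q(k,\theta;k',\theta')|\le C\,s^{\beta-h}(kk')^\beta .
\end{equation}

\nin{\bf Step 2:} We show that $\psi^m$ is a state. On spherical harmonics of degree $l$, the kernel $s^{z-h}$ acts by the Funk--Hecke eigenvalue
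\[(4\pi)^h\,\frac{\Gamma(z)\,\Gamma(l+h-z)}{\Gamma(h-z)\,\Gamma(l+h+z)} .\]
We insert this and move the contour to the imaginary axis, which meets no pole. With the Mellin transform $\tilde f(y)=\int k^{iy}f(k)\frac{dk}k$, we obtain in degree $l$
\begin{equation}\label{eq:Qmellin}
\la f,Qf'\ra=\frac1{2\pi}\int_\R\overline{\tilde f(-y)}\;c(iy)\,\frac{\Gamma(-iy)\,\Gamma(l+h-iy)}{\Gamma(iy)\,\Gamma(l+h+iy)}\;\tilde f'(y)\,dy .
\end{equation}
The quotient of Gamma functions has modulus one. The reflection formula gives
\[|c(iy)|^2=\frac{\cos^2\pi\lambda}{\cos^2\pi\lambda+\sinh^2\pi y}\le1\]
(compare the Bogoliubov coefficients in \cite{MP13}). So $Q$ is a non-zero selfadjoint contraction on $\mathfrak h$.

The Mellin transforms of $\hat g$ and $\check g$ differ by the factor $e^{-\pi y/2}$, which cancels in \eqref{eq:Qmellin}. Therefore $\la\check g,Q\check g\ra=\la\hat g,Q\hat g\ra$. The two-point function of $\psi^m$ is thus $\frac1{4\pi}\la\hat g,(1+Q)\hat g'\ra$. It is positive semidefinite and has the same antisymmetric part as that of $\omega$. Hence $\psi^m$ is a quasi-free state, and it is Lorentz invariant because $\omega$ and $q$ are.

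\nin{\bf Step 3:} Since $0<h<2$, we may choose $\beta>h/2$. Then $s^{\beta-h}$ is square integrable on $\bS^{n-2}\times\bS^{n-2}$. For $x\in V_+$, let $Q_x:=e^{-[x,p]}Qe^{-[x,p]}$. By \eqref{eq:Qbound} this operator is Hilbert--Schmidt, and
\begin{equation}\label{eq:HS}
\|Q_x\|_{\rm HS}^2\le C'\tau^{-4\beta}\quad\text{for}\quad x=(\tau,0).
\end{equation}
As $Q_x$ is compact and $e^{-[x,p]}$ strictly decreases the norm of every non-zero vector, $\|Q_x\|<1$.

Write $\exp(f)$ for the exponential vector of $f\in\mathfrak h$. By the preceding paragraph, the Fock space contains the Gaussian vector $\eta_x$ with
\[\la\eta_x,\exp(f)\ra=e^{\la\overline f,Q_xf\ra/2},\qquad \|\eta_x\|^2=\det(1-Q_x^2)^{-1/2}.\]
For a generator $W(g)$ of $M(x)$ we have
\[U(-x)\Delta_x^{1/4}W(g)\Omega=\omega(W(g))\,\exp\big(i(4\pi)^{-1/2}e^{[x,p]}\check g\big).\]
Hence
\[\psi^m(b)=\la\eta_x,U(-x)\Delta_x^{1/4}b\Omega\ra\]
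for all linear combinations $b$ of these generators. Since $\|\Delta_x^{1/4}b\Omega\|^2\le\|b\Omega\|\,\|b^*\Omega\|$, the right hand side is a normal functional on $M(x)$. It is positive by Kaplansky's Density Theorem. So $\psi^m$ extends to normal states on all $M(x)$, with
\[\chi(x)=\det(1-Q_x^2)^{-1/2}-1\in(0,\infty).\]
In particular $S(r)>0$. From \eqref{eq:chi} and \eqref{eq:HS} we get $S(r)<\infty$ and $S(r)=O(r^{4\beta})$ for $r\to0$. As $4\beta>2h=n-2$, Corollary~\ref{cor:cFa}(ii) completes the proof.
\end{proof}

\subsection{Failure in dimensions five and six}

Let $\cF$ be the net of $N$ free massless real scalar fields on $V$. We consider the two cases
\[N=1,\quad G=\{\pm1\}\qquad\text{and}\qquad N=2,\quad G=\SO_2(\R).\]
The fixed point net $\cA=\cF^G$ is a conformal net on the $G$-invariant subspace of the Fock space. It defines a light cone triple as in Example~\ref{ex:conf}.

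For $v\in\R^N$, let $\psi^v$ be the vacuum composed with the shift $\phi\mapsto\phi+v$. The shift commutes with the Poincar\'e group, and on each double cone it is implemented by a Weyl operator. Thus $\psi^v$ restricts to a locally normal, Poincar\'e invariant state of $\cA$, whose GNS representation has positive energy and a unique vacuum vector. For a double cone $D$ of radius $r$, the formula for the entropy of coherent states in \cite{LM23} gives
\begin{equation}\label{eq:coh}
S_{\cF(D)}(\psi^v\|\psi^w)=\kappa\,\|v-w\|^2\,r^{n-2},
\end{equation}
where $0<\kappa<\infty$ depends only on $n$. By monotonicity, $\psi^v$ is a flow of infinite range for $\cA$.

\begin{thm}\label{thm:counter}
For $v\ne0$ and $r\to\infty$, the relative entropy of this flow satisfies
\[S(r)=\kappa\|v\|^2r^{n-2}-
\begin{cases}\log2+o(1)&\text{for }G=\{\pm1\},\\ \frac{n-2}2\,\log r+O(1)&\text{for }G=\SO_2(\R).\end{cases}\]
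In particular, there are flows satisfying \eqref{eq:exp} with $\delta F=-\log2$ for $n=5,9,13,\dots$, and with $\delta a=-\frac{n-2}8$ for $n=6,10,14,\dots$.
\end{thm}

\begin{proof}
Averaging over $G$ defines a conditional expectation $E:\cF(D)\to\cA(D)$ which preserves $\omega$. Put
\[\overline\psi:=\psi^v\circ E=\int_G\psi^{gv}\,dg,\qquad I(r):=S_{\cF(D)}(\psi^v\|\overline\psi).\]
The chain rule \cite[Thm.~5.15]{OP93} and \eqref{eq:coh} give $S(r)=\kappa\|v\|^2r^{n-2}-I(r)$. It remains to estimate $I(r)$.

\nin{\bf Step 1:} We begin with upper bounds. For $G=\{\pm1\}$ we have $\overline\psi\ge\frac12\psi^v$, so that $I(r)\le\log2$ by \eqref{eq:dom}.

For $G=\SO_2(\R)$ and $0<\varepsilon\le\pi$, let $\varphi$ be the average of the states $\psi^{gv}$ over the rotations $g$ by angles in $[-\varepsilon,\varepsilon]$. Then $\overline\psi\ge\frac\varepsilon\pi\varphi$. By \eqref{eq:dom}, convexity and \eqref{eq:coh},
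\[I(r)\le\log\frac\pi\varepsilon+\kappa\|v\|^2\varepsilon^2r^{2h}.\]
The choice $\varepsilon=r^{-h}$ yields $I(r)\le h\log r+O(1)$.

\nin{\bf Step 2:} For lower bounds, we choose a test function $f\ge0$, supported in a double cone of radius $1$, with $\omega(\phi_1(f)^2)=1$. Let $f_r(x):=r^{h-n}f(x/r)$. The commuting operators $\phi_1(f_r),\dots,\phi_N(f_r)$ are affiliated with the algebra of the dilated double cone. In the state $\psi^v$, their joint distribution is the Gaussian $\gamma_b$ with covariance $1$ and mean $b=r^h(\int f)\,v$. In the state $\overline\psi$, it is the $G$-average $\overline\gamma_b$. By monotonicity, $I(r)$ is at least the classical relative entropy $S(\gamma_b\|\overline\gamma_b)$.

For $N=1$, this number equals
\[\log2-\int\log(1+e^{-2bt})\,d\gamma_b(t),\]
which tends to $\log2$ for $|b|\to\infty$. For $N=2$, the integral of a standard Gaussian density over a circle, with respect to arc length, is bounded independently of the circle. So $\overline\gamma_b$ has a density bounded by $C/\|b\|$. The differential entropy of $\gamma_b$ does not depend on $b$, and therefore
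\[S(\gamma_b\|\overline\gamma_b)\ge\log\|b\|-O(1)=h\log r-O(1).\]
This proves the asymptotic formula. The last assertion follows by comparison with \eqref{eq:exp}.
\end{proof}

\begin{rem}\label{rem:counter}
(a) For $n=3$ and $n=4$, the same flows give $\delta F=\log2$ and $\delta a=\frac14$, in accordance with Corollary~\ref{cor:cFa}.

(b) For $n=5$, the result agrees with the formal computation on the sphere. There $F=\log Z(\bS^5)$, and gauging the group $\{\pm1\}$ divides the partition function by $2$. In the vacuum $\psi^v$ the gauge group is broken, and the long distance theory is the ungauged free field.

(c) These flows are caused by an expectation value and not by a relevant perturbation, and the net $\cA$ has superselection sectors. The stress tensor is that of the free fields at both ends. So the example for $n=6$ does not contradict an $a$-theorem for the trace anomaly.
\end{rem}

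\section{Perspectives}\label{sec:6}

\subsection{Other tube domains}

Section~\ref{sec:2} uses only that $\overline{V_+}$ is a self-dual cone. In Section~\ref{sec:3}, the wave operator enters only through the inequality $[p,q]\ge0$ for $p,q\in\overline{V_+}$.

Let $V_+$ instead be the cone of a simple euclidean Jordan algebra of rank at least $2$, with unit $e$ and Peirce constant $d$ \cite{FK94}. Then $\tr(p)\tr(q)-\tr(pq)\ge0$ on the cone. The same proof gives $(\partial_e^2-\nabla^2)\sigma\ge0$, where $\nabla^2$ is the Laplacian of the trace form. For $\sigma(x)=f(\log\det x)$, evaluation on the ray through $e$ turns this into $f''+\frac d2f'\ge0$. So the relative entropy of an invariant state is a convex function of $\det(x)^{-d/2}$.

The exponent $d/2$ is the first positive point of the Wallach set. For Minkowski space it equals $\frac{n-2}2$, which is also the threshold for the positive definiteness of the kernels $Q_\nu$ in \cite[\S6.1]{NO20}.

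\subsection{Partition functions on spheres}

The identification of $\delta F$ and $\delta a$ with quantities attached to the two fixed points rests on the formal argument of \cite{CHM11}, which we have not made rigorous. It would be desirable to have a statement directly in terms of a reflection positive theory on $\bS^n$.

Let $Z(\varrho)$ be the partition function on the sphere of radius $\varrho$, divided by that of the ultraviolet fixed point. The function obtained by removing the local terms from $\log Z$ need not be monotone \cite{SS26}. Formal computations based on Theorem~\ref{thm:convex} suggest a weaker property, which we state as a conjecture: if the fixed point has a unique vacuum, then $\varrho^{-n}\log Z(\varrho)$ is a convex function of the curvature $\varrho^{-2}$. This would imply the $F$- and $a$-theorems for the sphere.

\subsection{Further classes of flows}

For perturbing fields of dimension at least $(n+2)/2$, the relative entropy is expected to be infinite \cite{CTT17a}. Theorem~\ref{thm:convex} still applies to every pointwise limit of functions $S_j(r)-\mu_jr^{n-2}$, where the $S_j$ belong to flows and the $\mu_j$ are constants. We do not know whether such approximations always exist.

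In view of Remark~\ref{rem:counter}(c), it also remains open whether irreversibility holds for $n=5,6$ when the ultraviolet net has no superselection sectors. By Theorem~\ref{thm:counter}, any proof has to use more than Definition~\ref{def:flow} and the Haag--Kastler axioms.

\end{document}
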